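# Automorphisms centralizing a Sylow subgroup: a short direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be odd and let $L$ be a finite group with $O_{p'}(L)=1$. Glauberman, Guralnick, Lynd and Navarro proved that every automorphism of $p$-power order centralizing a Sylow $p$-subgroup of $L$ is inner. We prove this by one Frattini argument and one averaging step, starting from a property of simple groups that we verify directly. The proof does not use the $Z_p^*$-theorem, the Thompson subgroup, Gross's theorem or Schur multipliers. It yields the odd $Z_p^*$-theorem as a by-product.

## 1. Introduction

Throughout, $p$ is an odd prime. Groups are finite, except for algebraic groups, which are written in bold.

**Theorem A** ([GGLN, Theorem 1.1]). *Suppose that $O_{p'}(L)=1$. If $a\in\operatorname{Aut}(L)$ has $p$-power order and centralizes a Sylow $p$-subgroup of $L$, then $a$ is inner.*

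### Previous proofs

Gross [Gr] proved the case $O_p(L)=1$ and conjectured the general statement. There are two proofs in [GGLN], and I know of no simpler one in the literature.

1. The first is a short deduction from two substantial theorems. One is Glauberman's theorem that the normalizer of the Thompson subgroup controls weak closure of elements [Gl, Theorem 14.4]. The other is the odd $Z_p^*$-theorem. Its proofs in [Ar] and [GR] use Gross's theorem and a further analysis of the simple groups; see also [GLS, 7.8.2–7.8.3].
2. The second combines Gross's theorem with a lifting theorem for quasisimple groups. The lifting theorem needs the Schur multipliers, information on Sylow $3$-subgroups in type $E_6$, and a module computation for linear and unitary groups.

Later related work of Glauberman and Lynd also uses these tools. The results of [GL1] on automorphisms of finite groups use the $Z_p^*$-theorem, and [GL2] uses Glauberman's theorem.

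### What is new

We give a proof that uses none of these inputs. It establishes the following statement directly.

**Theorem B.** *Suppose that $O_{p'}(G)=1$, and let $S$ be a Sylow $p$-subgroup of $G$. There is a subgroup $A\trianglelefteq S$ such that*
$$Z(S)\le A\le F^*(G)\qquad\text{and}\qquad C_A(N_G(A))\le Z(G).$$

The idea is to choose $A$ in the simple quotients of the components, but to average in $G$ itself. Central extensions, which are the obstacle in the second proof of [GGLN], then never have to be examined.

Like the earlier proofs, this one depends on the classification of finite simple groups. Beyond the list of simple groups, it uses textbook group theory, the standard facts stated in §3, and the Atlas for the sporadic groups.

**Theorem B implies Theorem A.** Let $G=L\rtimes\langle a\rangle$. Then $O_{p'}(G)=1$, and $a$ is central in a Sylow $p$-subgroup $S$ of $G$. Take $A$ as in Theorem B and put $N=N_G(A)\ge S$.

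The $N$-conjugates of $a$ lie in $Z(A)\cap aL$, and their number $n$ is prime to $p$. Their product lies in $a^nL$ and in $C_A(N)\le Z(G)$. Hence $a^n$ is inner on $L$, and so is $a$. ∎

Theorem B contains [GGLN, Corollary 1.2], namely $Z(S)\le F^*(G)$. It also gives the $Z_p^*$-theorem: if $O_{p'}(G)=1$ and $x^G\cap S=\{x\}$, then $x\in Z(S)\le A$ and $N_G(A)$ fixes $x$, so $x\in Z(G)$. Thus the argument below also proves the deepest input of the first proof in [GGLN].

The averaging step is the one used in [GGLN]. Conjugating elements of simple groups to their own powers is a familiar device; see [GMN] and [GGLN, §3]. I claim no novelty for the individual facts about simple groups proved below.

## 2. Reduction to simple groups

We identify a nonabelian simple group with its group of inner automorphisms.

**Proposition C.** *Let $K$ be a nonabelian simple group of order divisible by $p$. There are a Sylow $p$-subgroup $P$ of $K$ and a subgroup $A\trianglelefteq P$ such that:*

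- **(a)** *every automorphism of $K$ maps $A$ to a $K$-conjugate of $A$;*
- **(b)** $C_A(N_K(A))=1$;
- **(c)** *every $p$-element of $\operatorname{Aut}(K)$ that centralizes $P$ lies in $A$.*

**Proposition C implies Theorem B.** Put $R=O_p(G)$ and $E=E(G)$. Since $O_{p'}(G)=1$, the basic properties of the generalized Fitting subgroup give
$$F^*(G)=ER,\qquad [E,R]=1,\qquad C_G(ER)\le R.$$
Moreover $ER/R\cong E/Z(E)$ is a direct product $K_1\times\dots\times K_t$, possibly empty, of nonabelian simple groups of order divisible by $p$.

Choose $A_i\trianglelefteq P_i\le K_i$ as in Proposition C, making one choice for each isomorphism type and transporting it by isomorphisms. Let $A$ and $P$ be the preimages in $ER$ of $\prod A_i$ and $\prod P_i$, and put $N=N_G(A)$.

By (a), every $G$-conjugate of $A$ is an $E$-conjugate, so
$$G=EN.$$
As $N$ contains the Sylow $p$-subgroup $P$ of $ER$, its index in $G$ is prime to $p$. By Sylow's theorem we may assume that $P\le S\le N$.

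Let $z\in Z(S)$. It centralizes each $P_i\ne1$, so it normalizes each $K_i$. By (c), there is $u\in A\cap E$ such that $zu^{-1}$ centralizes $E/Z(E)$. Since $E$ is perfect, $zu^{-1}$ centralizes $E$. It also centralizes $R$, because both $z$ and $u$ do. Hence $zu^{-1}\in R$, and $z\in A$.

Finally let $b\in C_A(N)$. Its image in $\prod A_i$ is centralized by $\prod N_{K_i}(A_i)$, so $b\in R$ by (b). Therefore $b$ centralizes $EN=G$. ∎

It remains to prove Proposition C.

## 3. Standard facts on groups of Lie type

We count ${}^2F_4(2)'$ as sporadic. We regard $B_2(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\mathrm{Alt}_6$, $\mathrm{PSU}_3(3)$ and $\mathrm{PSL}_2(8)$.

A simple group $K$ of Lie type is then the image of $\mathbf G_{sc}^F$ in $\mathbf G^F$. Here $\mathbf G$ is a simple adjoint algebraic group in characteristic $r$, $\mathbf G_{sc}$ is the simply connected group of the same type, and $F$ is a Steinberg endomorphism. Let $\ell$ be the rank and $W$ the Weyl group. On the characters of an $F$-stable maximal torus, $F$ acts as $q$ times an isometry. For Suzuki and Ree groups, $q^2$ is an odd power of $r$.

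The following facts can be found in [GLS, §§2.2–2.5], [MT, Chapters 14 and 21–26] and [Ca, §§2.9, 3.2, 3.3].

**(L1) Automorphisms.** We have $\operatorname{Aut}(K)=\mathbf G^F\rtimes\Sigma$, where $\Sigma$ is generated by the standard field and graph automorphisms. These extend to bijective endomorphisms of $\mathbf G$ commuting with $F$. For every $F$-stable maximal torus $\mathbf T$, we have $\mathbf G^F=K\mathbf T^F$. The index $\delta=|\mathbf G^F:K|$ equals $|Z(\mathbf G_{sc}^F)|$ and is at most $\ell+1$.

**(L2) Orders.** We have $|\mathbf G^F|_{r'}=\prod_{i=1}^{\ell}(q^{d_i}-\epsilon_i)$. Here $\prod d_i=|W|$, each $q^{d_i}$ is an integer, and the signs $\epsilon_i=\pm1$ depend only on the twisted type. In type ${}^3D_4$, two of the factors are replaced by the single factor $q^8+q^4+1$.

**(L3) Lang–Steinberg.** Composing a Steinberg endomorphism with an inner automorphism does not change its group of fixed points, up to isomorphism. Semisimple elements of $\mathbf G_{sc}^F$ that are conjugate in $\mathbf G_{sc}$ are conjugate in $\mathbf G_{sc}^F$.

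**(L4) The sign $\epsilon$.** If $-1\in W$, then $\delta$ is a power of $2$. Otherwise the type is $A_\ell$ ($\ell\ge2$), $D_\ell$ ($\ell\ge5$ odd) or $E_6$. In that case put $\epsilon=1$ if $K$ is untwisted and $\epsilon=-1$ if it is twisted. Then $\epsilon_i=\epsilon^{d_i}$, and every odd prime dividing $\delta$ divides $q-\epsilon$. The maximal tori on which $F(t)=t^{\epsilon q}$ form exactly one $\mathbf G^F$-class.

**(L5) Tori.** Let $\mathbf T$ be an $F$-stable maximal torus of $\mathbf G$ or $\mathbf G_{sc}$. A character of $\mathbf T$ that is trivial on $\mathbf T^F$ has the form $(F-1)\lambda$ for a character $\lambda$. If no root is trivial on a subgroup $Y\le\mathbf T$, then the connected centralizer of $Y$ is $\mathbf T$.

## 4. The choice of $A$

Put $K^*=\mathbf G^F$ if $K$ is of Lie type, and $K^*=K$ otherwise. In this section we prove (a), (b) and

- **(c′)** *every $p$-element of $K^*$ that centralizes $P$ lies in $A$.*

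Usually we take $A=P$. Then (a) is Sylow's theorem, and (c′) is automatic if $p\nmid|K^*:K|$. By Burnside's lemma, elements of $Z(P)$ that are conjugate in $K$ are conjugate in $N_K(P)$. So (b) follows from:

$(\ast)$ *Every $x\in Z(P)$ of order $p$ is $K$-conjugate to a power of $x$ other than $x$.*

### Case 1: $K$ is alternating or sporadic

Take $A=P$. For the sporadic groups, $(\ast)$ is read from [At]: no class of elements of odd prime order $p$ has $p-1$ distinct algebraic conjugates.

In $\mathrm{Alt}_n$, choose $g\in\mathrm{Sym}_n$ with $x^g=x^2$. If $p>3$, then $x^{g^2}=x^4\ne x$. If $p=3$, then $x$ has two $3$-cycles or two fixed points. It therefore commutes with an odd permutation, and $g$ can be chosen even.

### Case 2: $r\ne p$, and either $-1\in W$ or $p\nmid q-\epsilon$

Take $A=P$. By (L4), $p\nmid\delta$, so an element of order $p$ in $K$ lifts to an element $x$ of order $p$ in $\mathbf G_{sc}^F$.

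If $-1\in W$, then $x$ is conjugate in $\mathbf G_{sc}$ to $x^{-1}$. Otherwise, conjugating $x$ into a torus as in (L4) shows that $x=F(x)$ is conjugate in $\mathbf G_{sc}$ to $x^{\epsilon q}\ne x$. In both cases (L3) gives $(\ast)$.

### Case 3: $-1\notin W$ and $p\mid q-\epsilon$

First assume that $(\ell,p)\ne(2,3)$. Then $O_p(W)=1$, since $W$ is $\mathrm{Sym}_{\ell+1}$, $2^{\ell-1}{:}\,\mathrm{Sym}_\ell$ or $\mathrm{PSU}_4(2).2$. Take $\mathbf T\le\mathbf G$ as in (L4), and put
$$B=O_p(\mathbf T^F),\qquad A=B\cap K,\qquad H=N_K(\mathbf T).$$
Property (a) follows from (L1) and (L4).

As $F$ acts on $\mathbf T$ by a power map, it centralizes $W$. Thus $N_{\mathbf G}(\mathbf T)^F/\mathbf T^F=W$, and by (L1) the group $H$ induces all of $W$. Since $(q^{d_i}-\epsilon^{d_i})_p=(q-\epsilon)_p\,(d_i)_p$, (L2) gives $|\mathbf G^F|_p=|\mathbf T^F|_p\,|W|_p$. So we may choose $P\le H$, and then $A\trianglelefteq P$.

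If $t\in B$ is fixed by $W$, then $\alpha(t)=\alpha(t^{s_\alpha})=\alpha(t)^{-1}$ for every root $\alpha$. Since $p$ is odd and $\mathbf G$ is adjoint, $t=1$. Hence $C_B(H)=1$, which proves (b).

Next we show that $C_{\mathbf G}(A)=\mathbf T$. The group $B$ contains all elements of order $p$ in $\mathbf T$. So $W$ acts faithfully on $B$, by Minkowski's lemma that reduction modulo an odd prime is injective on finite subgroups of $\mathrm{GL}_\ell(\mathbb Z)$. Also $[B,W]=[B,H]\le A$. Thus $C_W(A)$ acts trivially on both $A$ and $B/A$, and so $C_W(A)\le O_p(W)=1$.

For a root $\alpha$ and a primitive $p$th root of unity $\omega$, the element $[\alpha^\vee(\omega),s_\alpha]=\alpha^\vee(\omega^{-2})$ lies in $A$ but not in $\ker\alpha$. By (L5), $C_{\mathbf G}(A)$ normalizes $\mathbf T$. As $C_W(A)=1$, it equals $\mathbf T$.

Now a $p$-element $x\in K^*$ centralizing $P$ lies in $B$. The number $n$ of its $H$-conjugates is prime to $p$. Their product lies in $C_B(H)=1$ and is congruent to $x^n$ modulo $A$. Hence $x\in A$, which proves (c′).

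If $(\ell,p)=(2,3)$, then $K$ is $\mathrm{PSL}_3(q)$ or $\mathrm{PSU}_3(q)$; in the unitary case use an orthonormal basis. The matrix $\operatorname{diag}(1,\omega,\omega^2)$ and a cyclic permutation matrix generate a subgroup $X$ of order $9$ in $K$. It is self-centralizing in $\mathbf G=\mathbf{PGL}_3$. It is inverted by the negative of a transposition matrix, which lies in $K$. Take $A=P\ge X$. Then $C_{K^*}(P)\le X$, which gives both (c′) and $(\ast)$.

### Case 4: $r=p$

Here $p\nmid\delta$ and $q\ge3$. Identify $P$ with $\mathbf U^F$, where $\mathbf U\mathbf T$ is the standard Borel subgroup of $\mathbf G_{sc}$. If $C_P(\mathbf T^F)=1$, then $A=P$ works.

Otherwise, writing a nontrivial fixed element as a product of root elements shows that some root $\alpha$ is trivial on $\mathbf T^F$. By (L5), $\alpha=(F-1)\lambda$ for a weight $\lambda\ne0$. The long roots span, so $\langle\lambda,\beta^\vee\rangle\ge1$ for some long root $\beta$. Then
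$$|\beta|\ \ge\ |\alpha|\ \ge\ (q-1)|\lambda|\ \ge\ 2|\lambda|\ \ge\ |\beta|,$$
the last step by Cauchy–Schwarz. Equality forces $q=3$ and $\beta=2\lambda$. A root is twice a weight only in type $C_\ell$, including $A_1$ and $B_2$. As $K$ is simple, $K=\mathrm{PSp}_{2\ell}(3)$ with $\ell\ge2$.

For this group, let $H\ge P$ be the stabilizer of a maximal totally isotropic subspace, and take $A=O_3(H)$. All automorphisms of $K$ are induced by similitudes, so (a) holds. The group $A$ is the space of symmetric $\ell\times\ell$ matrices, on which $H/A=\mathrm{GL}_\ell(3)/\{\pm1\}$ acts by $M\mapsto gMg^{\mathsf T}$. This action has no nonzero fixed point and is faithful. These two facts give (b) and (c′).

## 5. Field and graph automorphisms

The next lemma turns (c′) into (c). It follows from Gross's theorem, so a reader willing to quote that theorem, as the second proof in [GGLN] does, may stop here. We prove it directly.

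**Lemma.** *Every $p$-element $x\in\operatorname{Aut}(K)$ that centralizes $P$ lies in $K^*$.*

*Proof.* For alternating and sporadic groups, $\operatorname{Out}(K)$ is a $2$-group. Let $K$ be of Lie type, and suppose that $x\notin\mathbf G^F$. Replacing $x$ by a power, we may write $x=g\sigma$ with $g\in\mathbf G^F$ and $\sigma\in\Sigma$ of order $p$. In the same way we may replace $\sigma$ by any generator of $\langle\sigma\rangle$.

**Defining characteristic.** Suppose that $r=p$, and take $P=\mathbf U^F$. Then $\sigma$ normalizes $P$. So $g$ does too, and $g$ lies in the standard Borel subgroup.

Factoring out the non-simple root subgroups gives the quotient $\prod_J\mathbb F_{q^{|J|}}$ of $P$, where $J$ runs over the $F$-orbits of simple roots. On this quotient $g$ multiplies each coordinate by a scalar. The automorphism $\sigma$ acts nontrivially, by permuting coordinates and applying field automorphisms, and it fixes $(1,\dots,1)$. Hence $g\sigma$ acts nontrivially, a contradiction.

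Now let $r\ne p$. By the structure of $\Sigma$ [GLS, Theorem 2.5.12], we may assume that one of the following holds.

1. $\sigma$ is induced by a Steinberg endomorphism $F_0$ with $F_0^p=F$, and $\mathbf G^{F_0}$ has the same twisted type as $\mathbf G^F$, with parameter $q^{1/p}$.
2. $p=3$, $K=D_4(q)$, and $\sigma$ rotates the Dynkin diagram.
3. $p=3$, $K={}^3D_4(q)$, and $\sigma$ is induced by the field map $c\mapsto c^q$.

**Possibility 1.** The group $P$ is fixed pointwise by $gF_0$, so $|K|_p\le|\mathbf G^{F_0}|_p$ by (L3).

For an integer $m>1$, either $p$ divides neither $m\pm1$ nor $m^p\pm1$, or $(m^p\pm1)_p=p\,(m\pm1)_p$. Therefore
$$|\mathbf G^F|_p=p^j\,|\mathbf G^{F_0}|_p,$$
where $j\ge1$ is the number of factors in (L2) divisible by $p$. This includes type ${}^3D_4$: there $p\ge5$, and if $p$ divides $q^8+q^4+1$, then this factor has the same $p$-part as $q^{12}-1$.

It follows that $p^j$ divides $\delta$. By (L4), $p\mid q-\epsilon$, and so $j=\ell$. But $\delta\le\ell+1<p^\ell$, a contradiction.

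**Possibilities 2 and 3.** Each $3$-element $t\in K$ lifts uniquely to a $3$-element of $\mathbf G_{sc}=\mathbf{Spin}_8$, and so acts on the natural $8$-dimensional module $V$. By Sylow's theorem, $x$ fixes every conjugacy class of $3$-elements of $K$. Hence $t$ and $\sigma(t)$ have the same eigenvalues on $V$, with the same multiplicities.

The three end nodes of the diagram give commuting subgroups $\mathbf X_1,\mathbf X_2,\mathbf X_3\cong\mathbf{SL}_2$ of $\mathbf G_{sc}$. If $V_i$ is the natural module of $\mathbf X_i$, then with suitable numbering
$$V=V_1\oplus V_1\oplus(V_2\otimes V_3).$$

In possibility 2, take $t=t_2t_3$ with $t_i\in\mathbf X_i^F$ of order $3$. Then $t$ has the eigenvalue $1$. But $\sigma(t)$ is a product of two elements of order $3$, one in $\mathbf X_1$ and one in $\mathbf X_2$ or $\mathbf X_3$. So $\sigma(t)$ does not have the eigenvalue $1$, a contradiction.

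In possibility 3, take $t_1\in\mathbf X_1^{F^3}=\mathrm{SL}_2(q^3)$ of order $(q^6-1)_3=3(q^2-1)_3\ge9$, with eigenvalues $\mu^{\pm1}$. The $F$-fixed $3$-element $t=t_1F(t_1)F^2(t_1)$ has each of $\mu^{\pm1}$ as an eigenvalue on $V$ at least twice. Since $\sigma$ raises eigenvalues to the $q$th power, the multiset of eigenvalues of $t$ is invariant under this power. Now $\mu^{q^2}=\mu\omega$ with $\omega$ of order $3$. So the six distinct values $\mu^{\pm1}\omega^i$ each occur at least twice, although $\dim V=8$. ∎

This completes the proof of Proposition C, and hence of Theorems B and A.
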